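\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent Proof:}{\hfill$\square$\par\medskip}
\makeatletter
\renewcommand*{\p@section}{\S\,}
\renewcommand*{\p@subsection}{\S\,}
\makeatother

\begin{document}

\title{Matching Bounds and Exact Poly-Exp Tails in Tandem Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a tandem of $M/M/1$ queues, the end-to-end sojourn time is a sum of independent single-queue sojourn times. For general light-tailed distributions one knows its decay rate $\theta$ and polynomial-exponential (poly-exp) upper bounds on its tail, but matching lower bounds have been missing.

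We consider a stable tandem
$$GI/G/1\rightarrow \cdot/G/1\rightarrow\dots\rightarrow\cdot/G/1$$
in which at most one bottleneck has deterministic service times. The main result is that the tails of the end-to-end waiting time $W$ and sojourn time $D$ are within constant factors of the tail of the independent sum. This holds at every level $x$ and needs no assumption on the tails of the service times. With $k$ bottlenecks it gives explicit poly-exp bounds of degree $k-1$, and matching lower bounds under Cram\'er's condition. We also find the exact leading constant and, under standard moment and smoothness conditions, prove that
$$\P(W>x)=\left(a_{k-1}x^{k-1}+\dots+a_0+O(e^{-\varepsilon x})\right)e^{-\theta x}~.$$
The restriction on deterministic bottlenecks cannot be dropped. We treat the remaining tandems as well, and find that their `degree' need not be an integer.
\end{abstract}

\section{Introduction}
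When arrivals are Poisson and service times are exponential, the sojourn times of a job at the successive queues of a tandem are independent (Reich~\cite{Reich63}). The end-to-end sojourn time $D$ then satisfies
\begin{equation}\label{eq:reich}
\P(D>x)=\P(S_1+\dots+S_M>x)~,
\end{equation}
where the $S_j$ are independent and $S_j$ is the sojourn time at queue $j$ when that queue is fed directly by the external arrivals. This independence is fragile. It fails for the waiting times in the same network (Burke~\cite{Burke64}), and a tandem of deterministic servers has the same total waiting time as its slowest server alone (Friedman~\cite{Friedman65}).

For general distributions most results are asymptotic. Large deviations give the decay rate $\theta$ of $\P(D>x)$ (Ganesh~\cite{Ganesh98}; see Lelarge~\cite{Lelarge07} for max-plus linear systems). Exact asymptotics are known when a large delay is caused by one large service time: see Baccelli and Foss~\cite{BF04} for subexponential tails and Foss~\cite{Foss07} for an intermediate class of light tails. These two results do not cover the most common case, in which the delay builds up gradually at one or more \textit{bottlenecks}. A bottleneck is a queue with $\E[e^{\theta(Y-X)}]=1$, where $Y$ is its service time and $X$ is the inter-arrival time.

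The closest work is by Ciucu and Mehri~\cite{CM23}, who bound the tail of the end-to-end waiting time $W$ from above by a polynomial times $e^{-\theta x}$. Their theorem assumes that certain conditional moments of overshoots are uniformly bounded. With $k$ bottlenecks, its polynomial has degree $k-1$ if the first queue is a bottleneck and degree $k$ otherwise. They leave matching lower bounds as an open problem. Their later paper~\cite{CM25} gives poly-exp upper bounds for both $W$ and $D$; our comparisons of degrees and hypotheses refer to~\cite{CM23}. We know of no earlier matching lower bounds or exact asymptotics for general tandems with several bottlenecks.

The goal of this paper is to determine the true size of $\P(W>x)$ and $\P(D>x)$. There are three main results.
\begin{enumerate}
\item Identity \eqref{eq:reich} holds \textit{up to constant factors}, for both $W$ and $D$, if at most one bottleneck has deterministic service times (Theorem~\ref{th:product}). The tails may be light, heavy, or irregular. The upper bound holds for every stable tandem. For light tails it gives an explicit poly-exp bound of degree $k-1$, whatever the positions of the bottlenecks and with no overshoot condition (Corollary~\ref{cor:polyexp}).
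\item Under Cram\'er's condition, $\P(W>x)\sim ax^{k-1}e^{-\theta x}$ with a constant $a$ in product form. Under slightly stronger conditions the poly-exp structure is exact, up to an exponentially smaller error (Theorem~\ref{th:exact}).
\item With several deterministic bottlenecks these statements can fail, and Theorem~\ref{th:det} gives their replacement. In one three-queue example, $\P(W>x)$ has order $\sqrt{x}\,2^{-x}$, so no pair of matching poly-exp bounds exists.
\end{enumerate}

Our approach uses the representation of $D$ as the largest weight of a lattice path. For the first result we add one queue at a time, counting upcrossings for the upper bound and records for the lower bound. For the second we show that, when the delay is large, a path is optimal essentially as soon as it is optimal near the places where it changes queue.

We start with two queues in~\ref{sec:m2}, where the two basic inequalities are proved in a form that can be iterated. The general case follows in~\ref{sec:gc} and explicit examples in~\ref{sec:example}. We then discuss open problems and conclude. The Appendix contains auxiliary estimates and the proofs of Theorems~\ref{th:exact} and~\ref{th:det}.

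Throughout, $c$ and $C$ are positive constants which may depend on the distributions and change from line to line. We write $f\asymp g$ if $cg\leq f\leq Cg$, and use $u_+:=\max\{u,0\}$ and $u\wedge v:=\min\{u,v\}$.

\section{Simplest Case: Two Queues ($M=2$)}\label{sec:m2}
Consider the FIFO tandem $GI/G/1\rightarrow\cdot/G/1$ in steady state. Jobs are numbered backwards from a tagged job $0$, so that job $t$ arrives $X_t$ time units before job $t-1$. Job $t$ has sojourn time $D'_t$ at the first queue and service time $Y_t$ at the second. The sequences $(X_t)$ and $(Y_t)$ are non-negative, i.i.d., and independent, with $\E[Y]<\E[X]<\infty$.

\subsection{A Representation of the Sojourn Time}
Lindley's recursion gives
\begin{equation}\label{eq:two}
D=\sup_{t\geq0}\,(A_t+D'_t)~,\qquad A_t:=Y_0+Z_t~,\qquad Z_t:=\sum_{i=1}^t(Y_i-X_i)~.
\end{equation}
Let $S$ be a copy of $\sup_tA_t$, independent of everything else. It is the sojourn time at the second queue in isolation.

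We need very little about the first queue. Call a sequence $(D'_t)_{t\geq0}$ with values in $[-\infty,\infty)$ an \textit{upstream process} if
\begin{itemize}
\item the sequences $(X_t)$ and $(D'_t)$ are jointly independent of $(Y_t)$, and
\item for each $t$, the sequence $(D'_{t+i},X_{t+i+1})_{i\geq0}$ is independent of $(X_1,\dots,X_t)$, and its law does not depend on $t$.
\end{itemize}

For $\theta\in[0,\infty)$, call a random variable $V\geq0$ \textit{$\theta$-regular} if for every $r>\theta$ there is a constant $C_r$ such that
\begin{equation}\label{eq:regular}
\P(V>z-y)\leq C_re^{ry}\,\P(V>z)\qquad\forall z\in\R,~y\geq0~.
\end{equation}
Adding an independent non-negative variable preserves this property. Finally, let
$$d(\theta):=-\frac1\theta\log\E\left[e^{-\theta X}\right]\quad(\theta>0)~,\qquad d(0):=\E[X]~.$$

\subsection{Generic Upper and Lower Bounds}

\begin{theorem}{\sc{(Generic Upper and Lower Bounds)}}\label{th:generic}
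Let $(D'_t)$ be an upstream process and define $D$ by \eqref{eq:two}.
\begin{enumerate}[label=(\alph*)]
\item If $D'_{t-1}\geq D'_t-X_t$ for all $t\geq1$, then $\P(D>x)\leq\kappa\,\P(S+D'_0>x)$ for all $x$, where
\begin{equation}\label{eq:kappa}
\kappa:=1+\sup_{v<0}\sum_{t\geq1}\P(Z_t-Y_t\leq v<Z_t)<\infty~.
\end{equation}
\item Suppose that $\E[Y]<d(\theta)$ and that $\P(D'_0>z)\geq c_0\P(V>z)$ for all $z$, where $c_0>0$ and $V$ is $\theta$-regular. Then $\P(D>x)\geq c\,\P(S+V>x)$ for all $x$.
\end{enumerate}
\end{theorem}

The condition in (a) says that jobs do not overtake one another upstream.

\begin{proof}
For (a), suppose that $D>x$ and let $t$ be the first index with $A_t+D'_t>x$. If $t\geq1$ then
$$A_t-Y_t+D'_t=A_{t-1}-X_t+D'_t\leq A_{t-1}+D'_{t-1}\leq x~.$$
Since $D'_t$ is independent of $(A_t,Y_t)$ and distributed as $D'_0$, we get $\P(D>x)\leq\E[N(x-D'_0)]$, where
$$N(u):=\P(A_0>u)+\sum_{t\geq1}\P(A_t-Y_t\leq u<A_t)$$
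is the expected number of upcrossings of the level $u$. The first upcrossing occurs when $(A_t)$ first exceeds $u$, which happens with probability $\P(S>u)$. By the strong Markov property, the number of later ones has conditional mean at most $\kappa-1$. Hence $N(u)\leq\kappa\,\P(S>u)$, which gives the bound.

The walk $(Z_t)$ is transient, so its expected number of visits to any interval of length $y$ is at most $C(1+y)$. The event in \eqref{eq:kappa} confines $Z_{t-1}$ to an interval of length $Y_t$ determined by the independent pair $(X_t,Y_t)$. Thus $\kappa\leq1+C(1+\E[Y])$.

For (b) we proceed in two steps.

\textit{Step 1: Choice of parameters.} The variable equal to $V$ with probability $c_0$, and to $-\infty$ otherwise, is stochastically smaller than $D'_0$. By a quantile coupling with additional i.i.d. uniform variables, we can decrease each $D'_t$ so that
$$h(z):=\P(D'_t>z)=c_0\P(V>z)\qquad\forall z\in\R~.$$
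The result is still an upstream process, and $D$ can only decrease.

Fix $a\in(\E[Y],d(\theta))$. There is $r>\theta$ with $q:=\E[e^{r(a-X)}]<1$. For $\theta>0$ this follows by continuity from $\E[e^{\theta(a-X)}]<1$, and for $\theta=0$ from $a<\E[X]$. By the strong law of large numbers we can choose $n$ such that
$$C_r\sum_{i>n}q^i\leq\frac12\qquad\textrm{and}\qquad\P(\Omega_t)\geq\frac12~,\quad\textrm{where}\quad\Omega_t:=\{Y_{t+1}+\dots+Y_{t+i}\leq ai~~\forall i>n\}~.$$

\textit{Step 2: Counting records.} Call $t$ a \textit{record} if $A_t>A_s$ for all $s<t$. A record is \textit{good} if $A_t+D'_t>x$. It is \textit{final} if it is good and no record after $t+n$ is good. There are at most $n+1$ final records, and there are none unless $D>x$. Therefore
$$\P(D>x)\geq\frac1{n+1}\sum_{t\geq0}\P(t\textrm{ is final})~.$$
Condition on $X_1,\dots,X_t,Y_0,\dots,Y_t$, suppose that $t$ is a record, and put $z:=x-A_t$ and $R_i:=ai-X_{t+1}-\dots-X_{t+i}$. On $\Omega_t$, a good record $t+i$ with $i>n$ forces $0<A_{t+i}-A_t\leq R_i$ and $D'_{t+i}>z-R_i$. The event $\Omega_t$ is independent of the arrivals and the upstream process, and $D'_{t+i}$ is independent of $R_i$. So $t$ is final with conditional probability at least
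$$\frac12\Big(h(z)-\sum_{i>n}\E[h(z-R_i);R_i>0]\Big)\geq\frac{h(z)}2\Big(1-C_r\sum_{i>n}q^i\Big)\geq\frac{h(z)}4~,$$
by \eqref{eq:regular}. Since $\sup_tA_t$ is attained at a record,
$$4(n+1)\P(D>x)\geq\sum_{t\geq0}\E[h(x-A_t);t\textrm{ is a record}]\geq\E[h(x-S)]=c_0\P(S+V>x)~.$$
\end{proof}

\subsection{The Generic Bounds vs Related Work}
The Union Bound applied to \eqref{eq:two} counts every $t$ with $A_t+D'_t>x$. Part (a) counts only upcrossings, which is why no tail assumption is needed. The method of~\cite{CM23} instead constructs subsolutions of a multidimensional integral equation, and the overshoot conditions enter when these are verified.

The usual lower bound keeps one queue and discards the others (see, e.g.,~\cite{Foss07}). This gives the decay rate, but it cannot produce a power of $x$, which comes from the many ways of dividing the delay among the queues. Part (b) adds up these possibilities.

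\section{General Case: $M$ Queues}\label{sec:gc}
Jobs now traverse the queues $1,\dots,M$ in this order, and $Y^j_t$ is the service time of job $t$ at queue $j$. The sequences $(X_t),(Y^1_t),\dots,(Y^M_t)$ are independent, each is i.i.d., and $\max_j\E[Y^j]<\E[X]<\infty$.

Place $Y^j_t$ in the cell $(j,t)$, in row $j$ and column $t$. A \textit{path} starts in row $M$ and ends in row $1$. It moves either from $(j,t)$ to $(j-1,t)$ or from $(j,t-1)$ to $(j,t)$. We call the latter move \textit{step $t$, made in row $j$}. The weight $w(\pi)$ of a path is the sum of the service times in its cells, minus $X_t$ for each of its steps $t$. Paths start in column $0$ unless stated otherwise. Iterating \eqref{eq:two} gives the standard representation
$$D=\sup_\pi w(\pi)~,\qquad W=D-\sum_{j}Y_0^j~.$$
The sojourn time $D_1$ of job $1$ is independent of $X_1$ and of column $0$, and $D\geq D_1-X_1$. Hence
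\begin{equation}\label{eq:WD}
\tfrac12\,\P(D>x+C)\leq\P(W>x)\leq\P(D>x)~.
\end{equation}

Let $\xi^j:=Y^j-X$. Let $W_j$ and $S_j=W_j+Y^j$ be the stationary waiting and sojourn times at queue $j$ in isolation, taken \textit{independent} for different $j$ and independent of all other variables. Let $\kappa_j$ be the constant \eqref{eq:kappa} of queue $j$. Define
$$\theta_j:=\sup\{r\geq0:\E[e^{r\xi^j}]\leq1\}~,\qquad\theta:=\min_j\theta_j~,\qquad d:=d(\theta)~,\qquad\beta_j:=\E[e^{\theta\xi^j}]\leq1~.$$
If $\theta=\infty$ then all $\xi^j\leq0$ and $D$ is bounded; we exclude this trivial case. The service times are light-tailed exactly when $\theta>0$.

Queue $b$ is a \textit{bottleneck} if $\theta>0$ and $\beta_b=1$. The set of bottlenecks is $B=\{b_1<\dots<b_k\}$, and
$$\mu_b:=\E[\xi^be^{\theta\xi^b}]\in(0,\infty]\qquad(b\in B)~.$$
\textit{Cram\'er's condition} means that $k\geq1$ and $\mu_b<\infty$ for all $b\in B$. A bottleneck is \textit{deterministic} if its service time is constant, and the constant is then $d$. Since $\beta_j=\E[e^{\theta(Y^j-d)}]$, Jensen's inequality (or stability, if $\theta=0$) gives
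\begin{equation}\label{eq:jensen}
\E[Y^j]<d\quad\textrm{unless $j$ is a deterministic bottleneck.}
\end{equation}

We use three facts about single queues.
\begin{enumerate}[label=(F\arabic*)]
\item $\P(W_j>y)\leq e^{-\theta y}$ for $y\geq0$ (Kingman~\cite{Kingman64}).
\item For $b\in B$, the function $e^{\theta y}\P(W_b>y)$ is bounded away from $0$ on $[0,\infty)$ if $\mu_b<\infty$, and tends to $0$ if $\mu_b=\infty$ (the Cram\'er--Lundberg estimate; see~\cite[Ch.~XI--XII]{Feller71}).
\item If $\theta_j=\theta$ then $W_j$, and hence $S_j$, is $\theta$-regular.
\end{enumerate}
To see (F3), let $r>\theta$. For large $L$ the equation $\E[e^{s(\xi^j\wedge L)}]=1$ has a root $s\in(0,r)$, so (F2) for the truncated walk gives $\P(W_j>y)\geq ce^{-ry}$. Now use $\P(W_j>z)\geq\P(W_j>y)\P(W_j>z-y)$, which follows from the strong Markov property.

\subsection{A Product Form up to Constants}

\begin{theorem}{\sc{(Product Form up to Constants)}}\label{th:product}
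\begin{enumerate}[label=(\alph*)]
\item For all $x$,
$$\P(W>x)\leq\P(D>x)\leq\kappa_2\cdots\kappa_M\,\P(S_1+\dots+S_M>x)~.$$
\item If at most one bottleneck is deterministic, then for all $x$
$$\P(W>x)\geq c\,\P(S_1+\dots+S_M>x)~.$$
\end{enumerate}
\end{theorem}

Theorem~\ref{th:generic} adds a queue at the end of a tandem. For the lower bound we need to insert it anywhere. The rearrangement which allows this extends a comparison of Tembe and Wolff~\cite{TW74} for two queues, one of them deterministic.

\begin{lemma}{\sc{(Inserting Queues)}}\label{lem:insert}
Let $J$ be a non-empty set of queues containing all deterministic bottlenecks, and let $D^J$ be the sojourn time in the tandem formed by $J$. If $\P(D^J>z)\geq c_0\P(V>z)$ for all $z$, with $V$ $\theta$-regular, then for all $x$
$$\P(W>x)\geq c\,\P\Big(V+\sum_{j\notin J}S_j>x\Big)~.$$
\end{lemma}

\begin{proof}
\textit{Step 1: Rearrangement.} Let $Y_0,Y_1,\dots$ be i.i.d. We claim that, for countably many finite sets $I_\alpha$ of indexes and constants $c_\alpha$,
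\begin{equation}\label{eq:rearr}
\sup_\alpha\Big(c_\alpha+\sum_{t\in I_\alpha}Y_t\Big)\geq_{\rm st}\sup_\alpha\Big(c_\alpha+\sum_{0\leq t<|I_\alpha|}Y_t\Big)~.
\end{equation}
It suffices to treat finitely many sets. Fix $s<t$, and replace $t$ by $s$ in every set which contains $t$ but not $s$. Condition on all variables except $Y_s$ and $Y_t$. The event that the supremum is at most $x$ is either empty both before and after the change, or it changes from
$$\{Y_s\leq u,~Y_t\leq v,~Y_s+Y_t\leq y\}\qquad\textrm{to}\qquad\{Y_s\leq u\wedge v,~Y_s+Y_t\leq y\}$$
for some $u,v,y$. Its probability does not decrease, because $(Y_s,Y_t)$ is exchangeable. Finitely many such moves turn all the sets into initial segments, which proves \eqref{eq:rearr}.

\textit{Step 2: Insertion.} Take $j\notin J$. Let $\widehat D_t$ be the sojourn time of job $t$ in the queues of $J$ before $j$, or $0$ if there are none. Let $F(s)$ be the largest total service time on a path through the queues of $J$ after $j$, from column $0$ to column $s$. If there are no such queues, put $F(0)=0$ and $F(s)=-\infty$ for $s>0$. Then
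$$D^{J\cup\{j\}}=\sup_{s,\ell\geq0}\Big(F(s)+\sum_{t=s}^{s+\ell}Y^j_t-\sum_{t=1}^{s+\ell}X_t+\widehat D_{s+\ell}\Big)~.$$
Apply \eqref{eq:rearr} to row $j$, conditionally on everything else. This gives
$$D^{J\cup\{j\}}\geq_{\rm st}\sup_{\ell\geq0}\Big(\sum_{t=0}^{\ell}Y^j_t-\sum_{t=1}^\ell X_t+D'_\ell\Big)~,\qquad D'_\ell:=\sup_{s\geq0}\Big(F(s)-\sum_{t=\ell+1}^{\ell+s}X_t+\widehat D_{\ell+s}\Big)~.$$
Here $(D'_\ell)$ is an upstream process and $D'_0=D^J$. By \eqref{eq:jensen} and Theorem~\ref{th:generic}(b), $\P(D^{J\cup\{j\}}>x)\geq c\,\P(V+S_j>x)$. Since $V+S_j$ is again $\theta$-regular, we can insert the remaining queues one at a time. Finally, \eqref{eq:WD} and regularity transfer the bound from $D$ to $W$.
\end{proof}

\begin{proof}~[of Theorem~\ref{th:product}]
For (a), apply Theorem~\ref{th:generic}(a) successively to the queues $2,\dots,M$. For (b), let $j$ be the deterministic bottleneck if there is one, and otherwise any queue with $\theta_j=\theta$. By (F3), Lemma~\ref{lem:insert} applies with $J=\{j\}$ and $V=S_j$.
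\end{proof}

\begin{corollary}{\sc{(Matching Poly-Exp Bounds)}}\label{cor:polyexp}
Let $\theta>0$.
\begin{enumerate}[label=(\alph*)]
\item For all $x\geq0$,
\begin{equation}\label{eq:explicit}
\P(W>x)\leq\P(D>x)\leq\frac{\prod_{j\geq2}\kappa_j\,\prod_{j}\E[e^{\theta Y^j}]}{\prod_{j\notin B}(1-\beta_j)}\sum_{i=0}^{(k-1)_+}\frac{(\theta x)^i}{i!}\,e^{-\theta x}~.
\end{equation}
\item If Cram\'er's condition holds and at most one bottleneck is deterministic, then $\P(W>x)\geq c(1+x)^{k-1}e^{-\theta x}$ for all $x\geq0$.
\item If Cram\'er's condition fails, then $\P(D>x)=o(x^{(k-1)_+}e^{-\theta x})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\sum_jS_j=V+\sum_{b\in B}W_b$ with $V:=\sum_jY^j+\sum_{j\notin B}W_j\geq0$. For $j\notin B$ we have $\E[e^{\theta W_j}]\leq\sum_{n\geq0}\beta_j^n=(1-\beta_j)^{-1}$. By (F1), $\sum_bW_b$ is dominated by a sum of $k$ independent exponentials of rate $\theta$. Hence, for $v,x\geq0$,
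$$\P\Big(\sum_bW_b>x-v\Big)\leq e^{\theta v}\sum_{i=0}^{(k-1)_+}\frac{(\theta x)^i}{i!}e^{-\theta x}~.$$
Integrating over the law of $V$ proves (a).

Inequalities between tails are preserved by convolution, so (b) follows from (F2) and Theorem~\ref{th:product}(b).

If $k=0$, part (c) follows from $\E[e^{\theta V}]<\infty$. If $\mu_b=\infty$, then for each $\varepsilon>0$ the tail of $W_b$ is at most $\varepsilon$ times an exponential tail of rate $\theta$, plus the tail of a constant. The first term contributes at most $\varepsilon$ times the bound in (a). The second leaves only $k-1$ bottlenecks and is of smaller order.
\end{proof}

\subsection{Exact Poly-Exp Tails}
Say that the deterministic bottlenecks are \textit{separated} if a non-deterministic bottleneck lies between any two of them. This holds in particular if there is at most one.

For $i\geq j$, let $\Lambda_n(i,j)$ be the largest weight of a piece of path from $(i,0)$ to $(j,n)$, not counting the service time in its first cell. Define
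\begin{align*}
K_0&:=\lim_{n\to\infty}\tfrac1n\,\E\big[e^{\theta\max_{t\leq n}\Lambda_t(b_1,1)}\big]~,&
K_i&:=\lim_{n\to\infty}\tfrac1n\,\E\big[e^{\theta\Lambda_n(b_{i+1},b_i)}\big]\quad(0<i<k)~,\\
K_k&:=\lim_{n\to\infty}\E\big[e^{\theta(\Lambda_n(M,b_k)+Y_0^M)}\big]~,&
K_k^W&:=\lim_{n\to\infty}\E\big[e^{\theta(\Lambda_n(M,b_k)-\sum_{j<M}Y_0^j)}\big]~.
\end{align*}
Each constant involves only the queues from one bottleneck to the next, or to an end of the tandem.

\begin{theorem}{\sc{(Exact Poly-Exp Tails)}}\label{th:exact}
Assume Cram\'er's condition.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the deterministic bottlenecks are separated and that $\xi^b$ is non-arithmetic for some $b\in B$. Then the limits above exist in $(0,\infty)$, and as $x\to\infty$
$$\P(D>x)\sim\frac{K_0K_1\cdots K_k}{\theta\,\mu_{b_1}\cdots\mu_{b_k}}\,\frac{x^{k-1}}{(k-1)!}\,e^{-\theta x}~.$$
The same holds for $W$, with $K_k^W$ in place of $K_k$.
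\item Suppose that at most one bottleneck is deterministic, that $\xi^b$ has a density for every $b\in B$, and that $\E[e^{rY^j}]<\infty$ for all $j$ and some $r>\theta$. Then there are $\varepsilon>0$ and a polynomial $p$ of degree exactly $k-1$ such that, for all $x\geq0$,
$$\left(p(x)-Ce^{-\varepsilon x}\right)e^{-\theta x}\leq\P(D>x)\leq\left(p(x)+Ce^{-\varepsilon x}\right)e^{-\theta x}~.$$
The same holds for $W$, with its own polynomial.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. For $k=1$, part (a) has the Cram\'er--Lundberg form familiar from implicit renewal theory (Goldie~\cite{Goldie91}). The factor $x^{k-1}$ is analogous to the logarithmic corrections for affine recursions with $2\times2$ triangular matrices (Damek and Zienkiewicz~\cite{DZ18}). The form of the constants, and our use of pairs of paths, are in the spirit of Pickands' double-sum method~\cite{Pickands69}.

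\subsection{Deterministic Bottlenecks}
Suppose now that the deterministic bottlenecks are $r_0<\dots<r_g$, with $g\geq0$. Call queue $j$ \textit{outer} if $j<r_0$ or $j>r_g$. For $1\leq i\leq g$, \textit{gap} $i$ consists of the queues strictly between $r_{i-1}$ and $r_i$.

A large delay at $r_{i-1}$ comes with a long run of departures spaced exactly $d$ apart. Since $r_i$ works at the same pace, it cannot make up any time lost in the gap during this run. The gap therefore contributes its \textit{largest} delay over the run.

Accordingly, we view gap $i$ as a tandem of its own with inter-arrival times equal to $d$, which is stable by \eqref{eq:jensen}. Let $\gamma_i\in[\theta,\infty]$ be its decay rate and $n_i$ its number of bottlenecks. Let $\Xi_i(t)$ be the largest sojourn time among its first $\lfloor t\rfloor+1$ jobs when it starts empty. For an empty gap, $\gamma_i=\infty$ and $\Xi_i=0$. Put
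$$\Psi(t):=\prod_{j\textrm{ outer}}\E\big[e^{\theta(S_j\wedge t)}\big]\prod_{i=1}^g\E\big[e^{\theta(\Xi_i(t)\wedge t)}\big]~.$$
Let $\Fcal$ be the set of gaps containing no bottleneck of the original tandem. Thus $\Fcal$ is empty exactly when the deterministic bottlenecks are separated.

\begin{theorem}{\sc{(Deterministic Bottlenecks)}}\label{th:det}
\begin{enumerate}[label=(\alph*)]
\item With no further assumption, for all $x\geq1$
$$c\,\Psi(cx)\,e^{-\theta x}\leq\P(W>x)\leq\P(D>x)\leq C\,\Psi(Cx)\,e^{-\theta x}~.$$
\item Under Cram\'er's condition both tails equal $x^{\alpha+o(1)}e^{-\theta x}$, where
$$\alpha:=k-1-\sum_{i\in\Fcal}\Big(1-\frac\theta{\gamma_i}\Big)~.$$
If $\Fcal$ is not empty, they are $o(x^{k-1}e^{-\theta x})$.
\item If, in addition, every gap $i\in\Fcal$ with $\gamma_i<\infty$ satisfies Cram\'er's condition as a tandem of its own, then for $x\geq2$
$$\P(W>x)\asymp\P(D>x)\asymp x^\alpha(\log x)^{\alpha'}e^{-\theta x}~,\qquad\alpha':=\sum_{i\in\Fcal,\,\gamma_i<\infty}(n_i-1)\frac\theta{\gamma_i}~.$$
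\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:det}. In particular, under Cram\'er's condition, \eqref{eq:reich} holds up to constants \textit{if and only if} the deterministic bottlenecks are separated.

\section{Explicit Bounds and Constants}\label{sec:example}

\subsection{Poisson Arrivals}
Let the arrivals be Poisson with rate $\lambda$, and put $\rho_j:=\lambda\E[Y^j]$. The sum in \eqref{eq:kappa} counts the upcrossings of $v$ by a compound Poisson process with drift $-1$. This process moves down continuously, and from level $v$ it exceeds $v$ again with probability $\rho_j$. Hence $\kappa_j=1/(1-\rho_j)$, and for arbitrary service times
$$\P(D>x)\leq\frac{\P(S_1+\dots+S_M>x)}{(1-\rho_2)\cdots(1-\rho_M)}~.$$
The $S_j$ are now ordinary $M/G/1$ sojourn times, and all constants in \eqref{eq:explicit} are explicit.

\subsection{The Tandem $GI/M/1\rightarrow\cdot/M/1\rightarrow\dots\rightarrow\cdot/M/1$}
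Suppose first that $b_i=b$ and $b_{i+1}=b+1$ are adjacent. Let $\tilde Y^j$ have the law proportional to $e^{\theta y}\P(Y^j\in dy)$. We show in Appendix~\ref{app:exact} that, with all variables independent,
\begin{equation}\label{eq:adjacent}
K_i=\E[e^{\theta Y^b}]\;\P\Big(\sum_{t=1}^n(Y_t^{b+1}-\tilde Y_t^{b})\leq0~~\forall n\geq1\Big)\,\P\Big(\sum_{t=1}^n(Y_t^{b}-\tilde Y_t^{b+1})<0~~\forall n\geq1\Big)~.
\end{equation}

Now let all service times be exponential with rate $\nu$. Then $k=M$, and all $\mu_b$ equal $\mu:=(1-\nu\E[Xe^{-\theta X}])/(\nu-\theta)$. Both probabilities in \eqref{eq:adjacent} equal $\theta/\nu$, the probability of not waiting in an $M/M/1$ queue with rates $\nu-\theta$ and $\nu$. The constants $K_0$ and $K_M$ are those of a single queue, for which $\P(S_1>x)=e^{-\theta x}$; hence $K_0K_M=\theta\mu$. We obtain
$$\P(D>x)\sim\frac{(ax)^{M-1}}{(M-1)!}e^{-\theta x}~,\qquad a:=\frac{\theta^2}{\nu\left(1-\nu\E[Xe^{-\theta X}]\right)}~,$$
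and
$$\P(W>x)\sim\frac{\nu-\theta}{\nu}\Big(\frac{\nu}{\nu+\theta}\Big)^{M-1}\P(D>x)~.$$
For Poisson arrivals $a=\theta$, in agreement with \eqref{eq:reich}. For $M=2$ and $\nu\E[Xe^{-\theta X}]\geq1-\theta/\nu$, our constant for $W$ equals the coefficient of $xe^{-\theta x}$ in the closed-form bound of~\cite[Section~IV]{CM23}. That bound is therefore asymptotically exact in this range.

\subsection{A Tandem of Degree $1/2$}
Consider $M/D/1\rightarrow\cdot/M/1\rightarrow\cdot/D/1$ with arrival rate $\log2$, deterministic service times equal to $1$, and service rate $\frac83\log2$ in the middle. Then $\theta=\log2$, $\beta_1=\beta_3=1$, and $\beta_2=4/5$. The only gap has $\gamma_1=2\log2$ and $n_1=1$. Theorem~\ref{th:det}(c) gives
$$\P(W>x)\asymp\sqrt x\;2^{-x}~,\qquad\textrm{whereas}\qquad\P(S_1+S_2+S_3>x)\asymp x\,2^{-x}~.$$
Varying the middle rate produces every exponent in $(0,1)$.

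\section{Open Problems}
With two or more deterministic bottlenecks our results are less precise. If the hypotheses of Theorem~\ref{th:det}(c) fail, the prefactor is determined only up to a constant factor and a constant dilation of its argument. If the deterministic bottlenecks are not separated, we do not know when an exact leading constant exists.

The constant in \eqref{eq:explicit} grows in heavy traffic, as the Poisson case shows, and we have not optimized the constants in the lower bounds. General bounds with constants close to those of Theorem~\ref{th:exact} would be useful numerically. Finally, our proofs use renewal arrivals and independent service times at different queues. They do not cover the alternating arrivals and packet networks discussed in~\cite{CM23}.

\section{Conclusions}
Up to constant factors, the tail of the end-to-end delay in a $GI/G/1$ tandem can be computed as if the queues were independent and each received the external arrivals. Exceptions require at least two deterministic bottlenecks. Under Cram\'er's condition this settles the question of matching poly-exp bounds: the degree is one less than the number of bottlenecks exactly when the deterministic ones are separated. Otherwise the prefactor is of smaller order and need not be a polynomial.

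\begin{thebibliography}{99}
\bibitem{BF04} F.~Baccelli and S.~Foss. Moments and tails in monotone-separable stochastic networks. \textit{Ann. Appl. Probab.}, 14:612--650, 2004.
\bibitem{Burke64} P.~J. Burke. The dependence of delays in tandem queues. \textit{Ann. Math. Statist.}, 35:874--875, 1964.
\bibitem{CM23} F.~Ciucu and S.~Mehri. Poly-exp bounds in tandem queues. arXiv:2304.10162, 2023.
\bibitem{CM25} F.~Ciucu and S.~Mehri. On the distribution of sojourn times in tandem queues. \textit{ACM Sigmetrics}, 2025.
\bibitem{DZ18} E.~Damek and J.~Zienkiewicz. Affine stochastic equation with triangular matrices. arXiv:1806.08985, 2018.
\bibitem{Feller71} W.~Feller. \textit{An Introduction to Probability Theory and Its Applications}, vol.~II. Wiley, 2nd edition, 1971.
\bibitem{Foss07} S.~G. Foss. On the exact asymptotics for the stationary sojourn time distribution in a tandem of queues with light-tailed service times. \textit{Probl. Inf. Transm.}, 43:353--366, 2007.
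\bibitem{Friedman65} H.~D. Friedman. Reduction methods for tandem queuing systems. \textit{Oper. Res.}, 13:121--131, 1965.
\bibitem{Ganesh98} A.~J. Ganesh. Large deviations of the sojourn time for queues in series. \textit{Ann. Oper. Res.}, 79:3--26, 1998.
\bibitem{Goldie91} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \textit{Ann. Appl. Probab.}, 1:126--166, 1991.
\bibitem{Kingman64} J.~F.~C. Kingman. A martingale inequality in the theory of queues. \textit{Proc. Cambridge Philos. Soc.}, 60:359--361, 1964.
\bibitem{Lelarge07} M.~Lelarge. Tail asymptotics for discrete event systems. arXiv:math/0701420, 2007.
\bibitem{Pickands69} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. \textit{Trans. Amer. Math. Soc.}, 145:51--73, 1969.
\bibitem{Reich63} E.~Reich. Note on queues in tandem. \textit{Ann. Math. Statist.}, 34:338--341, 1963.
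\bibitem{Stone65} C.~Stone. On moment generating functions and renewal theory. \textit{Ann. Math. Statist.}, 36:1298--1301, 1965.
\bibitem{TW74} S.~V. Tembe and R.~W. Wolff. The optimal order of service in tandem queues. \textit{Oper. Res.}, 22:824--832, 1974.
\end{thebibliography}

\appendices

\section{Sums over Paths and Pairs of Paths}\label{app:sums}
From now on $\theta>0$. A path is determined by the numbers $\ell_j\geq0$ of its steps in each row. Its weight is a sum of independent terms: one copy of $Y^j$ and $\ell_j$ copies of $\xi^j$ for each $j$. Since $\E[e^{\theta\xi^j/2}]<1$, the Chernoff bound gives
\begin{equation}\label{eq:long}
\sum_{\pi\textrm{ with more than $n$ steps}}\P(w(\pi)\geq0)\leq Ce^{-cn}~.
\end{equation}
In particular, the supremum defining $D$ is attained almost surely.

For a measure $m$ on $\R$, put $\hat m(s):=\int e^{sy}m(dy)$ and $\|m\|:=\hat m(\theta)+\hat m(\theta/2)$. For a random variable $\zeta$, let $G_\zeta$ be the sum of the $n$-fold convolutions of its law over $n\geq0$. Write $G_j:=G_{\xi^j}$.

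\begin{lemma}\label{lem:conv}
Assume Cram\'er's condition. Let $G$ be a convolution of $q$ measures $G_b$ with $b\in B$, repetitions allowed, and let $\|m\|<\infty$. Then, with $C$ independent of $m$,
$$(m*G)(x,\infty)\leq C\|m\|(1+x)^{(q-1)_+}e^{-\theta x}\qquad(x\geq0)~.$$
If $q=0$, the left side is $o(e^{-\theta x})$. If $q\geq1$ and one of the $q$ factors is non-arithmetic, then
$$\lim_{x\to\infty}x^{1-q}e^{\theta x}(m*G)(x,\infty)=\frac{\hat m(\theta)}{\theta\,(q-1)!\prod\mu_b}~,$$
where the product runs over the factors.
\end{lemma}

\begin{proof}
The case $q=0$ follows from $\hat m(\theta)<\infty$. Let $q\geq1$ and $f(z):=e^{\theta z}G(z,\infty)$. Since $\hat G(\theta/2)<\infty$, we have $f(z)\leq Ce^{\theta z/2}$.

The measure $U_b(dy):=e^{\theta y}G_b(dy)$ is the renewal measure of a random walk with mean $\mu_b$. By renewal theory~\cite[Ch.~XI]{Feller71}, it gives bounded mass to unit intervals, $U_b[0,y]\sim y/\mu_b$, and in the non-arithmetic case $U_b(y,y+h]\to h/\mu_b$. Also $U_b(-\infty,y]\leq\hat G_b(\theta/2)e^{\theta y/2}$.

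For $q=1$ it follows that $f(z)=\int_{y>z}e^{-\theta(y-z)}U_b(dy)$ is bounded, and tends to $1/(\theta\mu_b)$ in the non-arithmetic case. Each further factor replaces $f$ by $f*U_b$. By the estimates above, this turns a bound $C(1+z_+)^{i}$ into $C(1+z_+)^{i+1}$. It also turns an equivalent $az^i$ into $az^{i+1}/((i+1)\mu_b)$, because the ranges $y<0$ and $y>z$ contribute only $O(z^i)$.

Finally, $e^{\theta x}(m*G)(x,\infty)=\int f(x-y)e^{\theta y}m(dy)$, and the integrand is at most $C(1+x)^{q-1}(e^{\theta y}+e^{\theta y/2})$. This gives the bound, and dominated convergence gives the limit.
\end{proof}

Consider pairs $(\pi,\pi')$ in which $\pi$ starts in column $0$ and $\pi'$ starts in any column visited by $\pi$. Call a step \textit{costly} if only one of the two paths makes it, or if they make it in different rows which are not both deterministic bottlenecks.

\begin{lemma}\label{lem:pairs}
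Assume Cram\'er's condition and that the deterministic bottlenecks are separated. For all $T,x\geq0$, the sum of $\P(w(\pi)>x,\,w(\pi')>x)$ over the pairs with at least $T$ costly steps is at most $Ce^{-cT}(1+x)^{k-1}e^{-\theta x}$.
\end{lemma}

\begin{proof}
We bound the probability that the average weight $(w(\pi)+w(\pi'))/2$ exceeds $x$.

Call a column \textit{special} if one of the paths starts, ends, or changes row in it. There are at most $2M+2$ special columns. A special column $t$ contributes at most $\sum_jY^j_t$ to the average. The columns strictly between two consecutive special columns form a \textit{segment}, possibly empty. They contribute i.i.d. terms $\zeta$, of one of three kinds.
\begin{itemize}
\item If only one path is present, in row $j$, then $\zeta=\xi^j/2$ and $\E[e^{\theta\zeta}]<1$.
\item If both paths are in row $j$, then $\zeta=\xi^j$ and $\E[e^{\theta\zeta}]=\beta_j$.
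\item If they are in rows $i\neq j$, then $\zeta=(Y^i+Y^j)/2-X$ and $\E[e^{\theta\zeta}]=\E[e^{\theta(Y^i-d)/2}]\,\E[e^{\theta(Y^j-d)/2}]$. By Jensen's inequality this is less than $1$, unless both rows are deterministic bottlenecks. In that case $\zeta=\xi^j$.
\end{itemize}
Call a segment \textit{critical} if $\E[e^{\theta\zeta}]=1$.

There are at most $k$ critical segments. To see this, label a critical segment $(u,v)$ if the paths are in rows $b_u$ and $b_v$. Either $u=v$, or both rows are deterministic and $|u-v|\geq2$. Successive labels are distinct, and both coordinates are non-increasing. Suppose that $u+v$ dropped by exactly $1$ from one label to the next. Then $|u-v|$ would change by $1$, so neither label could have $u=v$. The coordinate that changed would then link two consecutive deterministic bottlenecks, contrary to separation. So $u+v$ drops by at least $2$ each time. As $2\leq u+v\leq2k$, the claim follows.

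A pair is determined by its behavior in the successive special columns, for which there are finitely many possibilities, and by the lengths of the segments. Fix the former and sum over the lengths. Since the columns are independent, the result is at most $(m*G)(x,\infty)$. Here $G$ is a convolution of at most $k$ measures $G_b$. The measure $m$ is the convolution of one copy of the law of $\sum_jY^j$ for each special column and one $G_\zeta$ for each non-critical segment. Thus $\|m\|<\infty$.

If there are at least $T\geq1$ costly steps, then some non-critical segment has length at least $T/(2M+1)-1$. Restricting its $G_\zeta$ to such lengths gives $\|m\|\leq Ce^{-cT}$. Now apply Lemma~\ref{lem:conv}.
\end{proof}

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}
We treat $D$ and indicate the changes for $W$ at the end. The \textit{best} path in a family is the one of largest weight, with ties resolved in favor of the lexicographically smallest $(\ell_M,\dots,\ell_1)$. Let $\pi^*$ be the best of all paths.

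\textit{Step 1: Local optimality.} Fix an integer $T\geq1$. For a path $\pi$, let $B(\pi):=\{b\in B:\ell_b\geq2T\}$. For $b\in B(\pi)$, remove the first $T$ and the last $T$ steps from the part of $\pi$ in row $b$. What remains, possibly a single cell, is a \textit{core}. Call $\pi$ \textit{locally optimal} if it is the best among the paths which contain all its cores and end at most $T$ columns after it. Clearly $\pi^*$ is locally optimal.

The cores cut $\pi$ into pieces, which we call \textit{windows}. The path is locally optimal exactly when each window is the best piece between its end cells. For the last window the competitors have a free end, subject to the limit of $T$ extra columns. We charge the service time in the first cell of a core or window to the preceding piece, if there is one. Then distinct windows, together with their competitors, and distinct cores use disjoint sets of variables. Summing over the lengths of the cores gives
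\begin{equation}\label{eq:Phi}
\Phi_T(x):=\sum_\pi\P(\pi\textrm{ locally optimal},\,w(\pi)>x)=\sum_{B'\subseteq B}(m_{T,B'}*G_{B'})(x,\infty)~.
\end{equation}
The term $B'$ collects the paths with $B(\pi)=B'$, and $G_{B'}$ is the convolution of the $G_b$ with $b\in B'$. The measure $m_{T,B'}$ is the law of the total weight of the windows on the event of local optimality, summed over the admissible $(\ell_j)_{j\notin B'}$. Since $\beta_j<1$ for $j\notin B$, and $\ell_j<2T$ for $j\in B\setminus B'$, we have $\|m_{T,B'}\|<\infty$.

\textit{Step 2: Local versus global optimality.} Let $\pi\neq\pi^*$ be locally optimal. We claim that $\pi$ and $\pi^*$ differ in at least $T$ steps, counting those made by only one of them. Suppose not. For each $b\in B(\pi)$, the path $\pi^*$ then shares one of the first $T$ and one of the last $T$ steps of $\pi$ in row $b$, so it contains the core. It also ends fewer than $T$ columns after $\pi$. This contradicts the local optimality of $\pi$.

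If at most one bottleneck is deterministic, all these steps are costly. Since $w(\pi^*)\geq w(\pi)$, Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:err}
0\leq\Phi_T(x)-\P(D>x)\leq Ce^{-cT}(1+x)^{k-1}e^{-\theta x}~.
\end{equation}

If the deterministic bottlenecks are only separated, consider the paths with $B(\pi)=B$. Suppose that $\pi$ and $\pi^*$ make some step in two different deterministic bottlenecks. A non-deterministic bottleneck $b$ lies between them. At that step one path has left row $b$ and the other has not reached it, so they share no step in row $b$. The $\ell_b\geq2T$ steps of $\pi$ in this row are then costly. So again there are at least $T$ costly steps, and
\begin{equation}\label{eq:sandwich}
(m_{T,B}*G_B)(x,\infty)-Ce^{-cT}(1+x)^{k-1}e^{-\theta x}\leq\P(D>x)\leq\Phi_T(x)~.
\end{equation}
By Lemma~\ref{lem:conv}, the terms with $B'\neq B$ in \eqref{eq:Phi} are $o(x^{k-1}e^{-\theta x})$. Hence both the upper and the lower limit of $x^{1-k}e^{\theta x}\P(D>x)$ are within $Ce^{-cT}$ of
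$$\frac{\hat m_{T,B}(\theta)}{\theta\,(k-1)!\prod_{b\in B}\mu_b}~.$$

\textit{Step 3: The constant.} By independence, $\hat m_{T,B}(\theta)$ is a product of $k+1$ factors, one for each window. Consider the window from row $b_{i+1}$ to row $b_i$. Let $\sigma$ list the numbers of steps in the rows strictly between them, and let $|\sigma|$ be their sum. Take the piece which makes $u$ steps in row $b_{i+1}$, follows $\sigma$, and makes $v$ steps in row $b_i$. With $w$ its weight, put
$$a_\sigma(u,v):=\E\left[e^{\theta w};\textrm{ the piece is the best between its end cells}\right]~.$$
An extra step at either end multiplies $e^{\theta w}$ by an independent factor of mean $1$, and can only shrink the event. So $a_\sigma$ is non-increasing in both arguments, with a limit $a_\sigma^\infty$ as $u,v\to\infty$. Moreover $\sum_\sigma a_\sigma(0,0)<\infty$, because the rows in between have $\beta_j<1$.

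The factor of this window is $\sum_\sigma a_\sigma(T,T)$, which tends to $\sum_\sigma a^\infty_\sigma$ as $T\to\infty$. On the other hand, by dominated convergence,
$$\frac1n\E\big[e^{\theta\Lambda_n(b_{i+1},b_i)}\big]=\sum_\sigma\frac1n\sum_{u+v=n-|\sigma|}a_\sigma(u,v)\longrightarrow\sum_\sigma a_\sigma^\infty~.$$
So $K_i$ exists and is the limit of the factor. The last window gives $K_0$ in the same way, with $v$ now the number of extra columns allowed to competitors. The first window has no parameter $u$, and $\sum_\sigma a_\sigma(n-|\sigma|)$ converges to the limit of its factor, which is therefore $K_k$. Letting $T\to\infty$ proves the formula in (a).

To see that the constants are positive, let $N$ be the number of paths with $w(\pi)>x$. For large $x$, Lemma~\ref{lem:conv} gives $\E[N]\geq cx^{k-1}e^{-\theta x}$, and Lemma~\ref{lem:pairs} with $T=0$ gives $\E[N^2]\leq Cx^{k-1}e^{-\theta x}$. Thus $\P(D>x)\geq\E[N]^2/\E[N^2]\geq cx^{k-1}e^{-\theta x}$.

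We can now also verify \eqref{eq:adjacent}. For adjacent bottlenecks $\sigma$ is empty. The factor $e^{\theta w}$ has mean $\E[e^{\theta Y^b}]$ and turns the service times on the piece into $\tilde Y$'s. The two probabilities in \eqref{eq:adjacent} express that no later, respectively no earlier, change of row is better. These two events depend on disjoint cells.

\textit{Step 4: The full polynomial.} Assume the hypotheses of (b). We shift a contour, as is done for a single renewal measure in~\cite{Stone65}. For $b\in B$, the only zero of $1-\E[e^{s\xi^b}]$ with $\theta/2\leq\operatorname{Re}s\leq\theta$ is the simple zero $s=\theta$. By the Riemann--Lebesgue lemma, this function tends to $1$ as $|\operatorname{Im}s|\to\infty$, uniformly for $\theta/2\leq\operatorname{Re}s\leq r$. So we can choose $\delta\in(0,r-\theta)$ such that there is no other zero in the strip $\theta/2\leq\operatorname{Re}s\leq\theta+\delta$, and such that $\E[e^{(\theta+\delta)\xi^j}]<1$ for $j\notin B$.

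Dropping the event of local optimality shows that $|\hat m_{T,B'}(s)|\leq e^{CT}$ in this strip. Hence
$$H_T(s):=\sum_{B'\subseteq B}\hat m_{T,B'}(s)\prod_{b\in B'}\big(1-\E[e^{s\xi^b}]\big)^{-1}$$
is analytic in the strip, except for a pole of order at most $k$ at $\theta$. It is $O(e^{CT})$ away from the pole.

Let $h:=e^{-T}$, and let $\bar\Phi_T(x)$ be the average of $\Phi_T$ over $[x-h,x]$. By \eqref{eq:Phi}, Laplace inversion, and a shift of the contour to $\operatorname{Re}s=\theta+\delta$,
$$\bar\Phi_T(x)=\frac1{2\pi\mathrm{i}}\int_{\operatorname{Re}s=\theta/2}H_T(s)\frac{e^{sh}-1}{s^2h}e^{-sx}\,ds=\left(p_T(x)+O(e^{CT-\delta x})\right)e^{-\theta x}~.$$
The integrals converge absolutely, and the residue gives a polynomial $p_T$ of degree at most $k-1$. Fix $a\geq1$ so large that the error term is $O(e^{-T})$ for $x\geq aT-1$.

Put $f(x):=e^{\theta x}\P(D>x)$. By monotonicity, $\bar\Phi_T(x+h)\leq\Phi_T(x)\leq\bar\Phi_T(x)$. Together with \eqref{eq:err}, this gives
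$$e^{-\theta h}p_T(x+h)-Ce^{-cT}\leq f(x)\leq p_T(x)+Ce^{-cT}\qquad(aT-1\leq x\leq3aT)~.$$
Since $0\leq f(x)\leq C(1+x)^{k-1}$, we get $p_T=O(T^{k-1})$ on $[aT,3aT]$. A polynomial of degree less than $k$ which is bounded by $L$ on $[2aT,3aT]$ has coefficients $O(L)$. So the shift by $h$ and the factor $e^{-\theta h}$ cause only an exponentially small change, and
$$|f-p_T|\leq Ce^{-cT}\quad\textrm{on }[aT,3aT]~.$$
It follows that $|p_{T+1}-p_T|\leq Ce^{-cT}$ on $[2aT,3aT]$. The coefficients of $p_T$ therefore converge geometrically to those of a polynomial $p$. Taking $T=\lfloor x/a\rfloor$ gives $|f(x)-p(x)|\leq Ce^{-\varepsilon x}$. By (a), the degree of $p$ is $k-1$.

For $W$, subtract $\sum_jY_0^j$ from the weight of every path. This does not change which paths are best, and it can only decrease the error terms. Column $0$ is used only by the first window, so the factorization is unaffected and $K_k$ becomes $K_k^W$. Positivity follows from \eqref{eq:WD}.\hfill$\square$

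\section{Proof of Theorem~\ref{th:det}}\label{app:det}
Let $J:=\{r_0,r_0+1,\dots,r_g\}$ and $R_t:=\sum_{i=1}^t(d-X_i)$. Then $\bar R:=\sup_tR_t$ is distributed as $W_{r_0}$.

Weights of paths inside a gap are computed with $d$ in place of the $X_t$. With this convention, $\Xi_i(t)$ is the largest weight of a path of gap $i$ lying in the columns $0,\dots,\lfloor t\rfloor$, with any starting column. Let $L_t\geq0$ be the largest total weight of paths of the gaps $g,\dots,1$, placed one after another in the columns $0,\dots,t$. Then
\begin{equation}\label{eq:block}
D^J=(g+1)d+\sup_t\,(R_t+L_t)~,\qquad\sum_i\Xi_i(t/M)\leq_{\rm st}L_t\leq\sum_i\Xi_i(t)~.
\end{equation}
The lower estimate comes from giving each gap its own range of columns. The $\Xi_i$ are independent, and $(L_t)$ is non-decreasing and independent of $(R_t)$.

\textit{Step 1: The lower bound in (a).} The last queue of $J$ is deterministic. Restarting at the first $t$ with $R_t>y$ therefore gives $\P(D^J>z)\geq\P(\bar R>y)\P(D^J>z-y)$. By (F2), $D^J$ is $\theta$-regular. Lemma~\ref{lem:insert} yields
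$$\P(W>x)\geq c\,\P(D^J+S_{\rm out}>x)~,\qquad S_{\rm out}:=\sum_{j\textrm{ outer}}S_j~.$$
Put $V:=S_{\rm out}+L_{\lfloor x/(2d)\rfloor}$, and suppose that $\bar R>x-(V\wedge\frac x2)$. The increments of $(R_t)$ are at most $d$, so $\bar R$ is attained at a time $t>x/(2d)$. By \eqref{eq:block}, $D^J+S_{\rm out}\geq\bar R+V>x$. Hence, by (F2),
$$\P(W>x)\geq ce^{-\theta x}\,\E\big[e^{\theta(V\wedge x/2)}\big]\geq ce^{-\theta x}\Psi(cx)~.$$
The last inequality uses \eqref{eq:block} and the fact that $(\sum_iv_i)\wedge\frac x2\geq\sum_i(v_i\wedge\frac x{2M})$ for at most $M$ non-negative numbers $v_i$.

\textit{Step 2: The upper bound in (a).} Let $D^{(j)}_t$ be the sojourn time of job $t$ in the first $j$ queues, and note that $R_t+D_t^{(r_0)}\leq D_0^{(r_0)}$. So every path from $(r_g,0)$ with at most $n$ steps has weight at most $gd+\sum_i\Xi_i(n)+D^{(r_0)}_0$, and these terms are independent. Take $n=Cx$ with $C$ large. By \eqref{eq:long}, the best path is longer with probability at most $e^{-\theta x}$.

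Now apply Theorem~\ref{th:product}(a) to the first $r_0$ queues, and Theorem~\ref{th:generic}(a) to the queues after $r_g$. With $V':=S_{\rm out}+\sum_i\Xi_i(n)$ we obtain, by (F1),
$$\P(D>x)\leq C\,\P\big((g+1)d+W_{r_0}+V'>x\big)+Ce^{-\theta x}\leq Ce^{-\theta x}\,\E\big[e^{\theta(V'\wedge x)}\big]\leq Ce^{-\theta x}\Psi(Cx)~.$$

\textit{Step 3: The factor of one gap.} Drop the index $i$, and let $q(u)$ be the tail of the stationary sojourn time in the gap. The factor of the gap in $\Psi$ is
\begin{equation}\label{eq:psi}
\psi(t)=1+\theta\int_0^te^{\theta u}\,\P(\Xi(t)>u)\,du~,\qquad\textrm{and}\qquad\P(\Xi(t)>u)\leq1\wedge(t+1)q(u)~.
\end{equation}

Suppose first that the gap satisfies Cram\'er's condition, with rate $\gamma$ and $n$ bottlenecks. None of these is deterministic, since its arrivals are. By Corollary~\ref{cor:polyexp}, $q(u)\asymp u^{n-1}e^{-\gamma u}$ for $u\geq1$.

Let $N$ count the paths of the gap which start in a column $s\leq t/2$, make at most $t/2$ steps, and have weight greater than $u$. For a small $\varepsilon>0$, large $t$, and $1\leq u\leq\varepsilon t$, estimate \eqref{eq:long} gives $\E[N]\geq\frac t2(q(u)-Ce^{-ct})\geq ctq(u)$. Paths with no common column are independent, so Lemma~\ref{lem:pairs} gives $\E[N^2]\leq\E[N]^2+Ctq(u)$. Therefore
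$$\P(\Xi(t)>u)\geq\frac{\E[N]^2}{\E[N^2]}\geq c\,(1\wedge tq(u))\qquad(1\leq u\leq\varepsilon t)~.$$
Inserting both bounds into the integral in \eqref{eq:psi} yields
\begin{equation}\label{eq:gap}
\psi(t)\asymp t^{n+1}\quad\textrm{if }\gamma=\theta~,\qquad\psi(t)\asymp\big(t(\log t)^{n-1}\big)^{\theta/\gamma}\quad\textrm{if }\gamma>\theta~.
\end{equation}
In the second case the main contribution comes from the values of $u$ with $tq(u)\asymp1$.

Next take an arbitrary gap in $\Fcal$. If $\gamma=\infty$, then $\Xi$ is bounded and $\psi\asymp1$. Otherwise, summing over paths shows that $\int_0^\infty e^{ru}q(u)\,du<\infty$ for $r=\theta$ and for $\theta<r<\gamma$. By \eqref{eq:psi}, the former gives $\psi(t)=o(t)$ through dominated convergence, and the latter gives $\psi(t)=O(t^{\theta/r})$.

Conversely, let $r>\gamma$. Some queue of the gap has $\E[e^{r(Y^j-d)}]>1$. Keep only this queue, and truncate its service times at a high level. This decreases $\Xi$ and gives a gap satisfying Cram\'er's condition with a rate in $(\theta,r)$. By \eqref{eq:gap}, $\psi(t)\geq ct^{\theta/r}$. Thus $\psi(t)=t^{\theta/\gamma+o(1)}$.

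\textit{Step 4: Parts (b) and (c).} Assume Cram\'er's condition for the original tandem. By (F1) and (F2), an outer queue contributes a factor $\asymp t$ to $\Psi$ if it is a bottleneck; otherwise it contributes a factor $\asymp1$. A gap $i\notin\Fcal$ has $\gamma_i=\theta$, and its $n_i$ bottlenecks are those of the original tandem. By \eqref{eq:gap} it contributes a factor $\asymp t^{n_i+1}$.

There are $k-g-1$ non-deterministic bottlenecks and $g-|\Fcal|$ gaps outside $\Fcal$. So these factors together are $\asymp t^{k-1-|\Fcal|}$. Multiplying by the factors of the gaps in $\Fcal$ from Step 3, and applying (a), proves (b) and (c).\hfill$\square$

\end{document}
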